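\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\N}{\mathrm{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sm}{\setminus}

\title{The Sharp Exponent for Counting Hypergraphs with Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spiro and Verstra\"ete~\cite{SV} studied the number $\N_m^r(n,\ell)$ of $r$-uniform hypergraphs with $n$ vertices, $m$ edges and girth larger than $\ell$. Writing $\gamma_r=r-1+(r-2)/(\ell-2)$, they conjectured that $\N_m^r(n,\ell)\le \N_m^2(n,\ell)^{\gamma_r}$. We prove this conjecture in full. More generally, for all $\ell\ge3$, $2\le s\le r$ and $m,n\ge 1$ we show
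\[\N_m^r(n,\ell)\le \N_m^s(n,\ell)^{\gamma_r/\gamma_s},\]
and the exponent is best possible for every $\ell$, $r$ and $s$. This follows from an inequality of Kruskal--Katona type which holds for every family of hypergraphs of large girth. We also give an application to subgraphs of large girth in random hypergraphs.
\end{abstract}

\section{Introduction}

For $j\ge2$, a \emph{Berge $j$-cycle} in a hypergraph consists of distinct vertices $v_1,\dots,v_j$ and distinct hyperedges $e_1,\dots,e_j$ such that $\{v_i,v_{i+1}\}\subseteq e_i$, with indices taken modulo $j$. A hypergraph has \emph{girth larger than $\ell$} if it has no Berge $j$-cycle with $2\le j\le \ell$. Such a hypergraph is \emph{linear}: two hyperedges share at most one vertex. We refer to $r$-uniform hypergraphs as $r$-graphs, and we let $\N_m^r(n,\ell)$ count the $r$-graphs on $[n]=\{1,\dots,n\}$ which have $m$ hyperedges and girth larger than $\ell$.

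For graphs, the container theorem of Morris and Saxton~\cite{MS} yields the following estimate. A derivation is given in \cite[Theorem 1.1]{SV}.

\begin{thm}[\cite{MS}]\label{thm:MS}
Let $\ell\ge3$ and $k=\lfloor \ell/2\rfloor$. There is a constant $c=c(\ell)$ such that, for all large $n$ and all $m\ge n^{1+1/(2k-1)}(\log n)^2$,
\[\N_m^2(n,\ell)\le e^{cm}(\log n)^{(k-1)m}\Bigl(\frac{n^{1+1/k}}{m}\Bigr)^{km}.\]
\end{thm}

For hypergraphs, Balogh and Li~\cite{BL} showed that $\sum_m \N_m^r(n,\ell)=2^{O(n^{1+1/k})}$. See \cite{BGM,JL} for related work on counting hypergraphs with a single forbidden subgraph. Spiro and Verstra\"ete~\cite{SV} encoded an $r$-graph of large girth by a list of graphs of large girth, and so proved for $\ell,r\ge3$ and $m,n\ge1$ that
\begin{equation}\label{eq:SV}
\N_m^r(n,\ell)\le \N_m^2(n,\ell)^{\lceil\gamma_r\rceil},\qquad\text{where}\qquad \gamma_r=\gamma_r(\ell):=r-1+\frac{r-2}{\ell-2}.
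\end{equation}
The exponent is the length of the list, which is why it is an integer. They observed that no exponent below $\gamma_r$ is possible, and conjectured that the ceiling can be removed.

\begin{conjecture}[{\cite[Conjecture 2]{SV}}]\label{conj:SV}
If $r\ge2$, $\ell\ge3$ and $m,n\ge1$, then $\N_m^r(n,\ell)\le \N_m^2(n,\ell)^{\gamma_r}$.
\end{conjecture}

The bound \eqref{eq:SV} settles this when $\ell-2$ divides $r-2$, and leaves it open already for $r=3$ and $\ell=4$. The closest later result we know of is due to Nie~\cite{Nie}, who obtained the exponent $\gamma_r$ in the corresponding random Tur\'an problem when $\ell$ is even. That argument starts from the supersaturation theorem of Morris and Saxton, and does not give a comparison with $\N_m^2(n,\ell)$ itself.

\begin{center}
{\sc 1.1 Comparing uniformities.}
\end{center}

Our main result says that $\N_m^r(n,\ell)^{1/\gamma_r}$ is a non-increasing function of $r$.

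\begin{thm}\label{thm:main}
Let $\ell\ge3$ and $2\le s\le r$. Then for all $m,n\ge1$,
\[\N_m^r(n,\ell)\le \N_m^s(n,\ell)^{\gamma_r/\gamma_s}.\]
In particular, since $\gamma_2=1$, Conjecture~\ref{conj:SV} is true.
\end{thm}

The exponent cannot be lowered for any $\ell,r,s$. To see this, fix $\epsilon>0$ with $\ell(r\epsilon)^{\ell-1}\le 1/(4r)$, let $n$ be large, and put $\Delta=\lfloor\epsilon n^{1/(\ell-1)}\rfloor$ and $m=\lfloor \Delta n/(4r)\rfloor$. For $2\le j\le r$, build a $j$-graph with $m$ hyperedges one hyperedge at a time, keeping the girth larger than $\ell$ and the degrees at most $\Delta$. At each stage at most $n/4$ vertices have degree $\Delta$, and at most $\ell(r\Delta)^{\ell-1}\le n/(4r)$ vertices lie within distance $\ell-1$ of a given vertex. So there are at least $(n/2)^j/j!$ choices for the next hyperedge, and
\[\Bigl(\frac{n^j}{2^jj!\,m}\Bigr)^m\le \N_m^j(n,\ell)\le\Bigl(\frac{en^j}{m}\Bigr)^m.\]
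Since $n^j/m=\Theta(n^{\gamma_j(\ell-2)/(\ell-1)})$, for this $m$ both sides of Theorem~\ref{thm:main} are $n^{\Theta(m)}$ and their ratio is $e^{O(m)}$.

We deduce Theorem~\ref{thm:main} from a statement about arbitrary families. Let $H$ be an $r$-graph with $m$ hyperedges and girth larger than $\ell$, and let $2\le s\le r$. An \emph{$s$-projection} of $H$ is an $s$-graph obtained by replacing every hyperedge by one of its $s$-subsets. It again has $m$ hyperedges and girth larger than $\ell$. For a family $\F$ of such $r$-graphs, let $\pi_s\F$ be the set of all $s$-projections of members of $\F$. Most of our work goes into the following inequality.

\begin{thm}\label{thm:step}
Let $\ell,r\ge3$, and let $\F$ be a family of $r$-graphs on $[n]$, each with $m$ hyperedges and girth larger than $\ell$. Then
\[|\F|\le|\pi_{r-1}\F|\cdot|\pi_2\F|^{\frac{\ell-1}{\ell-2}}.\]
\end{thm}

From this we obtain an inequality in the spirit of the Kruskal--Katona theorem.

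\begin{thm}\label{thm:family}
Let $\ell\ge3$ and $2\le s\le r$, and let $\F$ be a family of $r$-graphs on $[n]$, each with $m$ hyperedges and girth larger than $\ell$. Then
\[|\pi_s\F|\ge|\F|^{\gamma_s/\gamma_r}.\]
\end{thm}

Theorem~\ref{thm:main} follows by letting $\F$ consist of all the $r$-graphs counted by $\N_m^r(n,\ell)$.

\begin{center}
{\sc 1.2 An application to random $r$-graphs.}
\end{center}

Let $H_{n,p}^r$ be the binomial random $r$-graph, and let $\ex(H_{n,p}^r,\C_{[\ell]}^r)$ be the largest number of hyperedges in a subgraph of $H_{n,p}^r$ with girth larger than $\ell$.

\begin{thm}\label{thm:random}
Let $\ell\ge4$, $r\ge3$ and $k=\lfloor\ell/2\rfloor$. If $p\ge n^{-\gamma_r(k-1)/(2k-1)}(\log n)^{\gamma_rk}$, then with probability tending to $1$,
\[\ex(H_{n,p}^r,\C_{[\ell]}^r)\le p^{\frac{1}{\gamma_rk}}n^{1+\frac1k}\log n.\]
\end{thm}

This was proved in~\cite{SV} with $\lceil\gamma_r\rceil$ in place of $\gamma_r$. Nie~\cite{Nie} proved it up to a factor $n^{o(1)}$ with $\gamma_r(2k)$ in place of $\gamma_r(\ell)$, even when only Berge $2k$-cycles are forbidden. Thus the exponent of $p$ in Theorem~\ref{thm:random} improves on both results when $\ell$ is odd and $\ell-2$ does not divide $r-2$.

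\medskip

\textbf{Notation.} All hypergraphs have vertex set $[n]$ and are identified with their sets of hyperedges. Logarithms are natural. The \emph{incidence graph} $I(S)$ of a hypergraph $S$ joins each hyperedge to the vertices it contains. A \emph{Berge path of length $i$} in $S$ is a path $x_0,g_1,x_1,\dots,g_i,x_i$ in $I(S)$ between two vertices of $S$, and distances in $S$ are measured by Berge paths. The girth of $S$ is larger than $\ell$ exactly when $I(S)$ has no cycle of length at most $2\ell$. In that case:
\begin{itemize}
\item[(G1)] every non-backtracking walk of length less than $2\ell$ in $I(S)$ is an induced path;
\item[(G2)] two paths of length at most $\ell$ in $I(S)$ with the same ends are equal.
\end{itemize}
An \emph{arc} of a graph is an edge with a direction, leading from its \emph{tail} to its \emph{head}.

\section{Proof of Theorem~\ref{thm:step}}\label{sec:step}

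For $\ell=3$ we use the encoding from~\cite{SV}. In each hyperedge $e$ of $H\in\F$, let $u<v$ be the two smallest vertices and $z$ the largest. Replacing every $e$ by $e\sm\{z\}$, by $\{u,z\}$ or by $\{v,z\}$ gives three projections $K,G_1,G_2$. If some $z'\ne z$ also had $\{u,z'\}\in G_1$ and $\{v,z'\}\in G_2$, then the hyperedges giving these two pairs would form a Berge cycle of length $2$ or $3$ with $e$. Hence $(K,G_1,G_2)$ determines $H$, as required.

From now on $\ell\ge4$, and we set
\[L=\ell-2,\qquad \alpha=\frac{L}{L+1},\qquad a=\lfloor L/2\rfloor,\qquad b=\lceil L/2\rceil.\]
Note that $1\le a\le b\le a+1$, that $2a+2\le\ell$, and that $2b+1\le \ell$.

We will shrink the hyperedges one at a time. A \emph{state} is a hypergraph of girth larger than $\ell$ in which each hyperedge is either \emph{large}, of size $r$, or \emph{small}, of size $r-1$. For a large hyperedge $e$ of a state $S$ and a vertex $z\in e$, let $S^{e,z}$ be the state obtained by replacing $e$ with $e\sm\{z\}$. Joining $z$ to $e\sm\{z\}$ in $I(S^{e,z})$ gives a copy of $I(S)$, which has no cycle of length at most $2\ell$. Therefore
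\begin{equation}\label{eq:far}
\text{in $S^{e,z}$, every vertex of $e\sm\{z\}$ has distance at least $\ell$ from $z$.}
\end{equation}
For a family $\F$ of states and a pair $f\in\binom{[n]}2$, define
\[\F_f=\{S^{e,z}: S\in\F,\ e\in S\text{ is large},\ z\in f\subseteq e\}.\]

\begin{prop}\label{prop:one}
If $\F$ is a family of states, each with exactly $t\ge1$ large hyperedges, then
\[\sum_{f}|\F_f|^\alpha\ge t\,|\F|^\alpha.\]
\end{prop}

Fix a non-empty family $\F$ as in the proposition. We define an auxiliary graph $\Sigma$, in which a step slides one end of a pair $f$ along a small hyperedge. A \emph{block} is a pair $(S,e)$ where $S\in\F$ and $e\in S$ is large, so there are $t|\F|$ blocks. For every block $(S,e)$ and every ordering $(u,v,z)$ of the three smallest vertices of $e$, the graph $\Sigma$ has an arc
\[(S,e;u,v,z)\qquad\text{from}\quad (S^{e,z},z,u)\quad\text{to}\quad(S^{e,z},z,v).\]
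Exchanging $u$ and $v$ gives the opposite arc of the same edge. The vertices of $\Sigma$ are the triples which occur here, and we call them \emph{flags}. The ends $(W,z,u)$ and $(W,z,v)$ of an edge determine its block: only one hyperedge of $W$ contains $u$ and $v$, and adding $z$ to it recovers $e$ and $S$. So $\Sigma$ is a simple graph whose edges are divided among the blocks, three to each.

The \emph{label} of a flag $(W,z,v)$ is the pair $\{z,v\}$, and the label of an arc is the label of its head. We also define
\[\rho(S,e;u,v,z)=(S,e;v,z,u),\]
which permutes the six arcs of each block. We consider two kinds of walks.
\begin{itemize}
\item A \emph{straight walk with $i$ steps}, where $0\le i\le a+1$, is a sequence of arcs $\delta_0,\dots,\delta_i$ forming a non-backtracking walk in $\Sigma$.
\item A \emph{bent walk} consists of a straight walk $\delta_0,\dots,\delta_{a+1}$ followed by a straight walk $\delta'_0,\dots,\delta'_b$ with $\delta_0'=\rho(\delta_{a+1})$. Its \emph{stem} is $\delta_0,\dots,\delta_a$.
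\end{itemize}
A walk of either kind \emph{starts in} the block of $\delta_0$, and its \emph{label} is the label of its last arc. A straight walk moves one end of the label, while a bent walk moves one end $a$ times and then the other end $b$ times. The girth condition lets us almost recover a walk from its starting state and its label.

\begin{lem}\label{lem:walks}
Fix $S\in\F$ and a pair $f$. Among the walks with label $f$ which start in a block whose state is $S$, the following hold.
\begin{itemize}
\item[(1)] There are at most two straight walks.
\item[(2)] Straight walks and bent walks do not both occur.
\item[(3)] The bent walks have at most four different stems, and each bent walk is determined by its stem together with the arc $\delta_{a+1}$.
\end{itemize}
\end{lem}

\begin{proof}
We first associate to each walk a Berge path in $S$ joining the two vertices of its label.

Let $\delta_0,\dots,\delta_i$ be a straight walk starting in $(S,e)$. All its flags have the same first two coordinates $W=S^{e,z}$ and $z$. Say $\delta_j$ leads from $(W,z,x_{j-1})$ to $(W,z,x_j)$, and let $g_j$ be the small hyperedge of $W$ containing $x_{j-1}$ and $x_j$. Thus $g_0=e\sm\{z\}$. The triple $(W,z,g_j)$ determines the edge of $\Sigma$ underlying $\delta_j$, so $g_j\ne g_{j+1}$. By (G1), the sequence $x_{-1},g_0,x_0,\dots,g_i,x_i$ is an induced path in $I(W)$. Applying \eqref{eq:far} to the block of each $\delta_j$, we see that
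\begin{equation}\label{eq:far2}
\text{in $W$, every vertex of $g_0\cup\dots\cup g_i$ has distance at least $\ell$ from $z$.}
\end{equation}
Consequently $z,e,x_0,g_1,x_1,\dots,g_i,x_i$ is a Berge path in $S$ of length $i+1\le a+2\le \ell-1$, and $e$ is its only large hyperedge. Since $S\sm\{e\}\subseteq W$, it also follows from \eqref{eq:far2} that
\begin{equation}\label{eq:straight}
\text{every Berge path of length less than $\ell$ from $z$ to $x_i$ in $S$ uses $e$.}
\end{equation}

Next take a bent walk starting in $(S,e)$. Use the notation above for its first part, and put $x=x_a$ and $g=g_{a+1}$. The head of $\delta'_j$ has the form $(W',x,z_j)$, where $z_0=z$ and $W'$ is obtained from $W$ by replacing $g$ with $g_0'=(g\cup\{z\})\sm\{x\}$. Let $g'_0,\dots,g'_b$ be the distinct small hyperedges of $W'$ traversed by the second part, and put $y=z_b$. By \eqref{eq:far2} for the second part, all vertices of $g'_0,\dots,g'_b$ have distance at least $\ell$ from $x$ in $W'$. On the other hand $g_0,\dots,g_a$ belong to $W'$, and there all their vertices are within distance $a+1<\ell$ of $x$. So every $g'_j$ is disjoint from $g_0\cup\dots\cup g_a$. In particular $g'_1,\dots,g'_b$ lie in $W'\sm\{g_0,g_0'\}=S\sm\{e,g\}$, and
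\[P=(x_a,g_a,\dots,x_1,g_1,x_0,e,z_0,g_1',z_1,\dots,g_b',z_b)\]
is a Berge path in $S$ from $x$ to $y$ of length $a+b+1=\ell-1$. Again $e$ is its only large hyperedge. The hyperedge $g\in S$ contains $x$ and is not on $P$. Since $S\sm\{e,g\}\subseteq W'$,
\begin{equation}\label{eq:bent}
\text{every Berge path of length less than $\ell$ from $x$ to $y$ in $S$ uses $e$ or $g$.}
\end{equation}
By (G1), only the first hyperedge of $P$ contains $x$ and only the last contains $y$. As $a,b\ge1$, the label $\{x,y\}$ is disjoint from $e$.

Now suppose that a straight walk with label $f$ starts in $(S,e)$. By \eqref{eq:straight}, the Berge path of every walk under consideration uses $e$, so all these walks start in $(S,e)$. Since $f$ meets $e$, none of them is bent, which proves (2). If $f\subseteq e$, then the walks have no steps, because $x_i\notin e$ for $i\ge1$, and only two arcs of the block have label $f$. Otherwise $f\cap e=\{z\}$ determines $z$, which leaves two choices for $\delta_0$. Given $\delta_0$ and $f$, the path from $x_0$ to $x_i$ in $I(W)$ has length $2i\le\ell$ and is unique by (G2). This path determines the walk, which proves (1).

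For (3), fix one of the two orderings $(x,y)$ of $f$. We claim that at most two large hyperedges $e$ can occur. Suppose that three distinct ones $e^1,e^2,e^3$ occur, with paths $P^1,P^2,P^3$ and with $g^1,g^2,g^3$ in the role of $g$. For $i\ne j$ the path $P^i$ avoids $e^j$, so it uses $g^j$ by \eqref{eq:bent}. As $x\in g^j$, this is the first hyperedge of $P^i$. Taking $i=3$ gives $g^1=g^2$. But $g^2$ lies on $P^1$ and $g^1$ does not, a contradiction.

Finally, given $e$, $x$ and $y$, the two parts of $P$ leading from $e$ to $x$ and to $y$ have lengths $2a+1$ and $2b+1$ in $I(S)$. So $P$ is unique by (G2). It determines $z,x_0,\dots,x_a$, and hence the stem. It also determines $z_1,\dots,z_b$, which together with $\delta_{a+1}$ determine the rest of the walk.
\end{proof}

We now compare Lemma~\ref{lem:walks} with a lower bound on a weighted count of walks. This bound comes from the stationary non-backtracking random walk, as in the proof of the Moore bound for irregular graphs by Alon, Hoory and Linial~\cite{AHL}. To avoid losing a constant factor, we have to keep track of the flags of degree one.

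\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $q(f)=(|\F_f|/|\F|)^\alpha$ and $Q=\sum_fq(f)$. We must show $Q\ge t$. For a flag, arc or walk, we write $q(\cdot)$ for the value of $q$ on its label. A flag $(W,z,v)$ with label $f$ has $W\in\F_f$. Thus $q$ is positive on flags, and at most $2|\F_f|=2|\F|q(f)^{1+1/L}$ flags have label $f$. Summing over all flags $\phi$ gives
\begin{equation}\label{eq:flags}
\sum_{\phi}q(\phi)^{-1/L}\le 2|\F|Q.
\end{equation}
Let $w_i$ be the sum of $q$ over the straight walks with $i$ steps. Let $w_*$ be the sum of $q(f)$ over the pairs $(\sigma,f)$ such that some bent walk has stem $\sigma$ and label $f$. Grouping terms by starting state and label, Lemma~\ref{lem:walks} gives
\begin{equation}\label{eq:walks}
w_0+w_1+\dots+w_{a+1}+\tfrac12w_*\le 2|\F|Q.
\end{equation}

\emph{Pruning.} Starting from $\Sigma$, repeat the following while some flag $\phi$ has degree exactly one. Delete the edge at $\phi$, and \emph{assign} $\phi$ to the block of that edge. If the block had three edges before this deletion, then exactly one of the other two has an end with the same label as $\phi$. Keep that edge and delete the other.

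At the end, every block is of one of three types. A \emph{full} block has three edges and no assigned flag. A \emph{reduced} block has one edge and one assigned flag, whose label is also the label of an end of that edge. An \emph{empty} block has no edges and two assigned flags. Let $n_3,n_1,n_0$ be the numbers of blocks of these types, and let $R_1$ and $R_0$ be the sets of flags assigned to reduced and to empty blocks.

Let $\Sigma^*$ be the final graph with its isolated vertices removed. It has $M=3n_3+n_1$ edges, and all its degrees are at least two. A flag becomes isolated when it is assigned, so $R_0$, $R_1$ and $V(\Sigma^*)$ are disjoint, with $|R_0|=2n_0$ and $|R_1|=n_1$. If $M=0$, all terms below which involve $\Sigma^*$ are to be read as zero.

\emph{A random walk.} For an arc $\delta$ of $\Sigma^*$, let $c(\delta)\ge1$ be one less than the degree of its head in $\Sigma^*$. A random step from $\delta$ moves to one of its $c(\delta)$ non-backtracking continuations in $\Sigma^*$, chosen uniformly. An arc whose tail has degree $d$ can be entered from $d-1$ arcs, each with probability $1/(d-1)$. So random steps preserve the uniform distribution on the $2M$ arcs.

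Choose $\delta_0$ uniformly and take $a+1$ random steps, obtaining $\delta_1,\dots,\delta_{a+1}$. Let $D$ be the event that the block of $\delta_{a+1}$ is full. If $D$ holds, put $\delta'_0=\rho(\delta_{a+1})$. Otherwise put $\delta_0'=\delta_{a+1}$, and let $\psi\in R_1$ be the flag assigned to this block. Then take $b$ random steps from $\delta_0'$, obtaining $\delta'_1,\dots,\delta'_b$. The map $\delta_{a+1}\mapsto\delta'_0$ permutes the arcs of $\Sigma^*$, so each $\delta_i$ and each $\delta'_i$ is uniformly distributed. Define
\[A=\prod_{i=0}^{a-1}c(\delta_i),\qquad B=q(\delta'_b)\prod_{i=0}^{b-1}c(\delta'_i),\]
and
\[T=\sum_{\phi\in R_0}q(\phi)+M\,\E\bigl[\one_D\,AB+\one_{\overline D}\,\bigl(Aq(\psi)+B\bigr)\bigr].\]

\emph{An upper bound on $T$.} Every flag is the head of an arc of $\Sigma$, so $\sum_{\phi\in R_0}q(\phi)\le w_0$. An outcome in $D$ is a bent walk, and it contributes $q(\delta_b')/c(\delta_a)$ to $2M\,\E[\one_DAB]$. By Lemma~\ref{lem:walks}(3), at most $c(\delta_a)$ such outcomes have a given stem and label. Hence
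\[2M\,\E[\one_DAB]\le w_*.\]
If $D$ fails, then $\psi$ has the same label as the tail or the head of $\delta_{a+1}$, so $q(\psi)\le q(\delta_a)+q(\delta_{a+1})$. Summing over outcomes in the same way gives
\[2M\,\E[\one_{\overline D}\,Aq(\psi)]\le w_a+w_{a+1}\qquad\text{and}\qquad 2M\,\E[B]\le w_b.\]
Since $a\ge1$ and $b\in\{a,a+1\}$, inequality \eqref{eq:walks} now yields
\begin{equation}\label{eq:T}
T\le w_0+\tfrac12(w_a+w_{a+1}+w_b)+\tfrac12w_*\le2|\F|Q.
\end{equation}

\emph{A lower bound on the sum over flags.} We use the inequality $Lx^{-1/L}\ge L-\log x$, valid for $x>0$. A flag of degree $d\ge2$ in $\Sigma^*$ is the head of $d\le 2(d-1)$ arcs. Therefore, with $\delta$ ranging over the arcs of $\Sigma^*$,
\[L\sum_{\phi\in V(\Sigma^*)}q(\phi)^{-1/L}\ge\frac12\sum_\delta L\bigl(q(\delta)c(\delta)^L\bigr)^{-1/L}\ge\frac12\sum_\delta\Bigl(L-\log\bigl(q(\delta)c(\delta)^L\bigr)\Bigr)=M\bigl(L-\E[\log (AB)]\bigr).\]
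The last step holds because $a+b=L$ and all the random arcs are uniform. Each reduced block contains $\delta_{a+1}$ with probability $1/M$, so
\[L\sum_{\phi\in R_1}q(\phi)^{-1/L}\ge Ln_1-M\,\E[\one_{\overline D}\log q(\psi)].\]
Similarly,
\[L\sum_{\phi\in R_0}q(\phi)^{-1/L}\ge 2Ln_0-\sum_{\phi\in R_0}\log q(\phi).\]
Put $\tau=2n_0+2n_1+3n_3$. Adding the last three displays, we find
\[L\sum_\phi q(\phi)^{-1/L}\ge L\tau-\sum_{\phi\in R_0}\log q(\phi)-M\,\E\Bigl[\one_D\log(AB)+\one_{\overline D}\bigl(\log(Aq(\psi))+\log B\bigr)\Bigr].\]
Apply $\log x\le x-1$ to each of the four logarithms. As $|R_0|+M\Pr[D]+2M\Pr[\overline D]=2n_0+3n_3+2n_1=\tau$, the result is
\[L\sum_\phi q(\phi)^{-1/L}\ge (L+1)\tau-T.\]
Together with \eqref{eq:flags} and \eqref{eq:T}, this gives $(L+1)\tau\le 2(L+1)|\F|Q$. Finally $\tau\ge2(n_0+n_1+n_3)=2t|\F|$, and so $Q\ge t$.
\end{proof}

To finish the proof of Theorem~\ref{thm:step}, let $\F$ be as in its statement, and write $\F_{f_1,\dots,f_i}=(\F_{f_1,\dots,f_{i-1}})_{f_i}$. The members of this family are states with $m-i$ large hyperedges. Applying Proposition~\ref{prop:one} with $t=m,m-1,\dots,1$ gives
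\[\sum_{f_1,\dots,f_m}|\F_{f_1,\dots,f_m}|^\alpha\ge m!\,|\F|^\alpha.\]
Every family on the left is contained in $\pi_{r-1}\F$. If it is non-empty, then $f_1,\dots,f_m$ lie in distinct hyperedges of some $H\in\F$, so they are the edges of a member of $\pi_2\F$ listed in some order. Hence the sum has at most $m!\,|\pi_2\F|$ non-zero terms, and
\[|\F|^\alpha\le|\pi_2\F|\cdot|\pi_{r-1}\F|^\alpha.\]
Raising this to the power $1/\alpha=(\ell-1)/(\ell-2)$ proves Theorem~\ref{thm:step}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:family}}\label{sec:family}

We have $\gamma_r=\gamma_{r-1}+(\ell-1)/(\ell-2)$ and $\pi_2\pi_{r-1}\F=\pi_2\F$. So Theorem~\ref{thm:step} and induction on $r$ give
\begin{equation}\label{eq:two}
|\F|\le|\pi_2\F|^{\gamma_r},
\end{equation}
the case $r=2$ being trivial. This is the case $s=2$ of Theorem~\ref{thm:family}, and it already proves Conjecture~\ref{conj:SV}.

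For larger $s$ we interpolate, using the Shannon entropy $\Ent$. A \emph{chain} is a sequence $(Y_r,\dots,Y_2)$ in which $Y_r$ is an $r$-graph with $m$ hyperedges and girth larger than $\ell$, and each $Y_j$ with $j<r$ is a $j$-projection of $Y_{j+1}$. The use of complementary midpoints in the next lemma is modeled on the Brunn--Minkowski inequality of Ollivier and Villani~\cite{OV} for the hypercube. The maximizing chain is an analog of a Schr\"odinger bridge; see for instance Samson~\cite{Sam}.

\begin{lem}\label{lem:concave}
For every random chain $(X_r,\dots,X_2)$ there is a random chain $(Y_r,\dots,Y_2)$ such that $Y_r$ has the distribution of $X_r$, $Y_2$ has the distribution of $X_2$, and $\Ent(Y_j)$ is a concave function of $j$.
\end{lem}

\begin{proof}
The distributions on chains with the two prescribed marginals form a non-empty compact convex set. Since entropy is strictly concave, it has a unique maximizer on this set. Let $(Y_r,\dots,Y_2)$ have this distribution. Fix $2<j<r$ and write $(X,Y,Z)=(Y_{j+1},Y_j,Y_{j-1})$.

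Making the parts of the chain above and below $Y$ conditionally independent given $Y$ preserves the constraints and does not decrease the entropy. By uniqueness they are already conditionally independent, so
\begin{equation}\label{eq:markov}
\Ent(X,Y)+\Ent(Y,Z)=\Ent(X,Y,Z)+\Ent(Y).
\end{equation}

Since $j-1\ge2$, linearity shows that each hyperedge $e_Z\in Z$ lies in a unique $e_Y\in Y$, which lies in a unique $e_X\in X$. Let $Y'$ be the $j$-graph with hyperedges $e_Z\cup(e_X\sm e_Y)$. Replacing $Y$ by $Y'$ is an involution on chains which fixes their ends. By uniqueness again, $(X,Y',Z)$ has the same distribution as $(X,Y,Z)$. The triple $(Y,Y',Z)$ determines $X$ by taking unions, and $(X,Y,Y')$ determines $Z$ by taking intersections. Submodularity of entropy therefore gives
\begin{align*}
\Ent(X,Y,Z)+\Ent(Z)&\le \Ent(Y,Z)+\Ent(Y',Z)=2\Ent(Y,Z),\\
\Ent(X,Y,Z)+\Ent(X)&\le \Ent(X,Y)+\Ent(X,Y')=2\Ent(X,Y).
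\end{align*}
Adding these and using \eqref{eq:markov}, we obtain $\Ent(X)+\Ent(Z)\le2\Ent(Y)$.
\end{proof}

We may assume that $r\ge3$ and that $\F$ is non-empty. Consider the bipartite graph joining each member of $\F$ to its $2$-projections. Give each member of $\F$ a supply of $1/|\F|$, and each member of $\pi_2\F$ a capacity of $|\F|^{-1/\gamma_r}$. By \eqref{eq:two} applied to a subfamily $\F'\subseteq\F$, the neighborhood of $\F'$ has total capacity at least
\[(|\F'|/|\F|)^{1/\gamma_r}\ge|\F'|/|\F|.\]
By the max-flow min-cut theorem, the whole supply can be routed. In other words, there is a uniformly random $X_r\in\F$ together with a random $2$-projection $X_2$ of $X_r$ which takes each value with probability at most $|\F|^{-1/\gamma_r}$. In particular $\Ent(X_2)\ge\gamma_r^{-1}\log|\F|$.

Complete $X_r$ and $X_2$ to a chain in any way, and apply Lemma~\ref{lem:concave}. Then $Y_s$ takes values in $\pi_s\F$. With $\theta=(s-2)/(r-2)$ we have $\gamma_s=\theta\gamma_r+1-\theta$, so concavity gives
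\[\log|\pi_s\F|\ge\Ent(Y_s)\ge\theta\,\Ent(Y_r)+(1-\theta)\Ent(Y_2)\ge\Bigl(\theta+\frac{1-\theta}{\gamma_r}\Bigr)\log|\F|=\frac{\gamma_s}{\gamma_r}\log|\F|.\]
This proves Theorem~\ref{thm:family}, and with it Theorem~\ref{thm:main}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:random}}\label{sec:random}

We insert Theorem~\ref{thm:main} into the first moment argument of~\cite{SV}. Let $m=\lceil p^{1/(\gamma_rk)}n^{1+1/k}\log n\rceil$. The assumption on $p$ gives $m\ge n^{1+1/(2k-1)}(\log n)^2$, so Theorem~\ref{thm:MS} applies. The expected number of subgraphs of $H^r_{n,p}$ with $m$ hyperedges and girth larger than $\ell$ is
\[p^m\N_m^r(n,\ell)\le p^m\N_m^2(n,\ell)^{\gamma_r}\le p^m\Bigl(\frac{e^c}{p^{1/\gamma_r}\log n}\Bigr)^{\gamma_rm}=\Bigl(\frac{e^c}{\log n}\Bigr)^{\gamma_rm}=o(1).\]
Hence $\ex(H_{n,p}^r,\C_{[\ell]}^r)\le m-1$ with probability tending to $1$. \hfill$\blacksquare$

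\section{Concluding remarks}

$\bullet$ Theorem~\ref{thm:main} gives the best exponent that is valid for all $m$, and this exponent is attained when $m$ has order $n^{1+1/(\ell-1)}$. The theorem does not determine $\N_m^r(n,\ell)$ for larger $m$, and we do not prove a lower bound matching Theorem~\ref{thm:random}. Such a bound at $p=1$ would require $r$-graphs of girth larger than $\ell$ with $n^{1+1/k-o(1)}$ hyperedges.

\medskip

$\bullet$ Spiro and Verstra\"ete~\cite[Problem 1]{SV} also ask for the best exponent when only Berge cycles of length exactly $\ell$ are forbidden and a factor $2^{O(m)}$ is allowed. Our proof uses the absence of shorter cycles through (G1) and (G2), so it does not apply there. It would be interesting to know whether the answer is again $\gamma_r$.

\end{document}
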